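\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\renewcommand{\bar}{\overline}
\newcommand{\A}{{\mathbb{A}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\cX}{{\mathcal{X}}}
\newcommand{\cY}{{\mathcal{Y}}}
\newcommand{\fg}{{\mathfrak{g}}}
\newcommand{\sX}{{\mathsf{X}}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Frac}{Frac}

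\begin{document}
\title[Representation varieties of random groups]{Most Groups with Many Generators have Irreducible Representation Varieties in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a group with $d$ generators and $r$ random relators of length $n$, and let $\cG$ be a simply connected Chevalley group scheme. For $d\ge r+2$, Becker, Breuillard, and Varj\'u have announced, under GRH, that the Zariski-dense representations of $\Gamma$ in $\cG(\C)$ almost always form an irreducible variety. We show that if $d$ is large in terms of $\cG$ and $r$, then with probability tending to $1$ the whole representation scheme is irreducible, normal, and of the expected dimension in all characteristics simultaneously.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\cG$ is a split, simple, simply connected group scheme over $\Z$ of relative dimension $g$. An $r$-tuple $w=(w_1,\ldots,w_r)$ of elements of the free group $F_d$ determines a group $\Gamma=\langle x_1,\ldots,x_d\mid w_1,\ldots,w_r\rangle$ and a morphism $w\colon \cG^d\to\cG^r$. The fiber of this morphism over the identity is the \emph{representation scheme} $\Hom(\Gamma,\cG)$. Over any field, its components have dimension at least $(d-r)g$. When $d\ge r+2$ and the relators are typical, one expects a single component, of exactly this dimension.

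Such statements are known for presentations of special shape. Surface groups and Fuchsian groups are treated in \cite{RBC} and \cite{LiS}, and relators which are products of many words in disjoint variables in \cite{LST}. For random relators, Kozma and Lubotzky \cite{KL} showed that if $r$ grows like a large power of the length, there are essentially no representations of given degree over any field. For $r=1$, Larsen \cite{Larsen} proved that in a fixed positive characteristic the \emph{generic} fiber of a random word map is almost always geometrically irreducible. This gives no information about the fiber over the identity.

The closest result is the one announced by Becker, Breuillard, and Varj\'u (see \cite{Br}, \cite[\S7]{BG}). Assuming the generalized Riemann hypothesis, they determine the dimension and the components of the space of Zariski-dense representations $\Gamma\to\cG(\C)$, which for $d\ge r+2$ is almost always irreducible. They count points modulo primes, using the expansion theorem of \cite{BB2}, and apply an effective Chebotarev theorem. The zero-free half-planes recently announced for Dedekind zeta functions (see \cite{FSW}, \cite{Liu}) can be expected to remove GRH from this argument.

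Positive characteristic presents a different difficulty. A random word of length $n$ can equidistribute in $\cG(\F_{p^j})$ only for $j=O(n)$, whereas B\'ezout's theorem allows components whose field of definition has degree much larger than $n$. Counting points over the smaller fields does not detect these. A theorem over $\C$ does carry over to all but finitely many characteristics, but the exceptional set depends on the relators and could contain any given prime.

We prove that when there are enough generators, no characteristic is exceptional. Moreover, no fiber is exceptional, and one need not restrict to Zariski-dense representations.

\begin{thm}
\label{main}
For every $\cG$ and every $r\ge1$ there exists $d_0$ with the following property. Fix $d\ge d_0$, and choose $w_1,\ldots,w_r$ independently and uniformly among the reduced words of length $n$ in $F_d$. With probability $1-O(1/n)$, the morphism of $\Z$-schemes $w\colon\cG^d\to\cG^r$ is flat, and each of its geometric fibers is an irreducible, normal, locally factorial variety of dimension $(d-r)g$.
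\end{thm}

\begin{cor}
\label{cor}
For $d\ge d_0$, the following hold with probability $1-O(1/n)$.
\begin{enumerate}[\upshape(i)]
\item For every algebraically closed field $K$, the scheme $\Hom(\Gamma,\cG_K)$ and the character variety $\Hom(\Gamma,\cG_K)/\!\!/\cG_K$ are irreducible and normal, of dimensions $(d-r)g$ and $(d-r-1)g$.
\item For all prime powers $q$ and all $z\in\cG(\F_q)^r$, the equation $w=z$ has $(1+O_w(q^{-1/2}))|\cG(\F_q)|^{d-r}$ solutions in $\cG(\F_q)^d$.
\end{enumerate}
\end{cor}

For given $\cG$ and $r$, this settles the irreducibility problem for all but finitely many $d$. We do not treat the range $r+2\le d<d_0$, and our failure probability is polynomially small, while that of Becker, Breuillard, and Varj\'u is exponentially small. No information on zeros of zeta functions of number fields is used.

The proof rests on two ideas with counterparts in \cite{Larsen}. The first, which goes back to Hall \cite{Hall}, is that the values of a random word at $N$ different tuples are nearly independent as soon as the tuples together generate the $N$th power of the group. The second is that reducibility can be traced to a finite list of obstructions, drawn up before the random choice is made, and that each can then be refuted by evaluating the word at a suitable tuple. In \cite{Larsen} the list consists of the subcovers of a power map. Special fibers need another list.

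A toy problem shows where to find it. Let $f\in K[u,v]$ have degree $n$, and suppose that $f-t$ is irreducible over $\bar{K(t)}$. Noether's irreducibility forms show that $f-c$ is reducible for at most $n^{O(1)}$ constants $c$. If $c$ is drawn from a much larger set, $f-c$ is therefore likely to be irreducible, and the fields of definition of possible factors never enter the argument.

A word has no constant term, but we can manufacture some. Call $x_1,\ldots,x_s$ and their inverses \emph{active} letters and the others \emph{passive}. As a function of the active variables, a passive subword is a constant. If $d$ is much larger than $s$, a random word has passive subwords whose length is a large multiple of $\log n$. We erase a bounded number of these and put free constants in their place.

In \S2, independence at $N$ tuples shows that the constants for which a fiber is reducible form a set of high codimension. In \S3 we cover this set by $O(n^E)$ subschemes of degree $O(n^E)$, where $E$ \emph{does not depend on $d$}. This is our list. In \S4 we restore the erased subwords one at a time and use the anti-concentration theorem of Becker and Breuillard \cite{BB} to escape from each member of the list.

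\section{Interleaved Products over Finite Fields}

Fix $s>r$ and put $e:=(s-r)g$. For a positive integer $h$, $c\in\cG^{hs}$, and $x\in\cG^s$, define
$$W(c;x):=c_1x_1c_2x_2\cdots c_{hs}x_{hs},$$
where the subscripts of $x$ are read modulo $s$. Mixing of interleaved products in $\SL_2(\F_q)^N$ was studied by Gowers and Viola \cite{GV}.

\begin{lem}
\label{Hall}
Let $G=\cG(\bar\F_p)$, and let $x^{(1)},\ldots,x^{(N)}\in G^s$ be pairwise distinct modulo the center of $G^s$. If $h>Ng$, then the morphism $G^{hs}\to G^N$ sending $c$ to $(W(c;x^{(1)}),\ldots,W(c;x^{(N)}))$ is dominant.
\end{lem}

\begin{proof}
Let $\Delta\subset G^N$ be the diagonal, let $X_j:=(x_j^{(1)},\ldots,x_j^{(N)})$, and let $\Sigma_t$ be the closure of $\Delta X_1\Delta\cdots X_{t-1}\Delta$. It is irreducible, and $\Sigma_tX_t\subset\Sigma_{t+1}$. It is enough to show that $\dim\Sigma_{t+s}=\dim\Sigma_t$ implies $\Sigma_t=G^N$.

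If the dimensions agree, then $\Sigma_{t+i}=\Sigma_tY_i$ for $0\le i\le s$, where $Y_i:=X_t\cdots X_{t+i-1}$. So $\Sigma_t$ is stable under right multiplication by the group $\Lambda$ generated by the $Y_i\Delta Y_i^{-1}$. Given $a\ne b$, there is an $i$ for which the $a$th and $b$th coordinates of $Y_i$ differ modulo the center. The projection of $\Lambda$ to these two factors therefore contains both the diagonal and the graph of conjugation by a non-central element. As $G$ is quasi-simple, this projection is $G\times G$. Thus the subgroup of $\Lambda$ with trivial $b$th coordinate maps onto the $a$th factor. Taking the iterated commutator of these subgroups over all $b\ne a$, we find that $\Lambda$ contains the $a$th factor. Hence $\Lambda=G^N$.
\end{proof}

\begin{lem}
\label{mixing}
Given $N$, there exists $h$, divisible by the order of the center of $\cG(\C)$, with the following property. Let $q$ range over the powers of a prime $p$, let $H=\cG(\F_q)$, and let $x^{(1)},\ldots,x^{(N')}\in H^s$, $N'\le N$, be pairwise distinct modulo the center of $\cG(\bar\F_p)^s$. If $c$ is uniform in $H^{hs}$, then the distribution of $(W(c;x^{(a)}))_a$ is within $O(q^{-Nsg})$ of the uniform distribution on $H^{N'}$ in the $L^1$ norm. The implied constant does not depend on the $x^{(a)}$.
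\end{lem}

\begin{proof}
Let $h_1:=Ng+1$, and let $\nu$ be the distribution obtained for $h=h_1$. By Lemma~\ref{Hall}, the points $c$ at which the fiber of $c\mapsto(W(c;x^{(a)}))_a$ has local dimension greater than $(h_1s-N')g$ form a proper closed subset. As the $x^{(a)}$ vary, these subsets and the fibers vary in families of finite type. The upper bound in the Lang--Weil estimate therefore gives a decomposition $\nu=\nu_1+\nu_2$ into non-negative measures, where $\nu_1=O(|H|^{-N'})$ pointwise and $\nu_2$ has mass $O(1/q)$.

For large $q$, a non-trivial irreducible representation $\rho$ of $H^{N'}$ has dimension at least $(q-1)/2$ \cite{LaSe}. By Plancherel's formula,
$$\dim\rho\cdot\Vert\rho(\nu_1)\Vert^2\le |H|^{N'}\sum_u\nu_1(u)^2=O(1),$$
so the operator norm of $\rho(\nu)$ is $O(q^{-1/2})$. For $h=jh_1$ the distribution in question is $\nu^{*j}$, whose $L^1$ distance from uniformity is $O(q^{Ng/2-j/2})$. We take $j\ge Ng(2s+1)$ divisible by the order of the center.
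\end{proof}

Given a morphism $\cX\to\cY$ of finite type, we call a scheme-theoretic point of $\cY$ \emph{good} if the geometric fiber above it is irreducible (in particular non-empty) of dimension $e$, and \emph{bad} otherwise. The bad points form a constructible set \cite[9.2.6, 9.7.7]{EGA}. The codimension of a point is that of its closure.

The next proposition is the principal result of the section. Its proof follows the random slicing argument of Poonen and Slavov \cite{PS}, with an $N$th moment in place of their variance.

\begin{prop}
\label{codim}
Let $N$ be even, let $h$ be as in Lemma~\ref{mixing}, and put $k:=rhs$. Write points of $\cG^k$ as $c=(c^{(1)},\ldots,c^{(r)})$ with $c^{(i)}\in\cG^{hs}$. Let $Y$ be a power of $\cG$, let $f_1,\ldots,f_r\colon Y\times\cG^s\to\cG$ be any morphisms, and let
$$\cX:=\{(y,c,x)\in Y\times\cG^k\times\cG^s\mid W(c^{(i)};x)=f_i(y,x)\text{ for }1\le i\le r\}.$$
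Then all components of the geometric fibers of $\cX\to Y\times\cG^k$ have dimension at least $e$, and all bad points have codimension at least $N$.
\end{prop}

\begin{proof}
The fibers are locally defined in $\cG^s$ by $rg$ equations, which gives the first claim. For the second, we show that the bad points above any $y\in Y$ form a set of dimension at most $kg-N$. The set of $y$ for which this fails is constructible, so we may assume that $y$ is a closed point. Its residue field is then finite.

Let $\F_q$ be an extension of this field, let $H=\cG(\F_q)$, and choose $c$ uniformly in $H^k$. Let $\sX$ be the number of $\F_q$-points of the fiber over $(y,c)$. Partition $H^s$ into classes $\xi$ modulo the center, and write $\sX=\sum_\xi\sX_\xi$ accordingly. By the choice of $h$, the tuple $(W(c^{(i)};x))_i\in H^r$ depends only on the class $\xi$ of $x$, and $\sX_\xi$ is a bounded function of this tuple.

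Replacing these tuples by independent uniform elements of $H^r$, one for each $\xi$, we obtain independent, bounded, non-negative variables $\sX'_\xi$. Their sum $\sX'$ has mean $|H|^{s-r}=(1+o(1))q^e$, so
$$\Ex\bigl[(\sX'-|H|^{s-r})^N\bigr]=O(q^{eN/2}).$$
Now expand the $N$th power of $\sX-|H|^{s-r}=\sum_\xi(\sX_\xi-\Ex[\sX'_\xi])$. There are $O(q^{Nsg})$ terms, each bounded and involving at most $N$ classes. By Lemma~\ref{mixing}, the expectation of each term differs from its counterpart for $\sX'$ by $O(q^{-Nsg})$. The same moment bound therefore holds for $\sX$, and since $e\ge2$,
\begin{equation}
\label{deviation}
\Pr\Bigl[\bigl|\sX-|H|^{s-r}\bigr|\ge\tfrac12|H|^{s-r}\Bigr]=O(q^{-eN/2})=O(q^{-N}).
\end{equation}

Let $T$ be an irreducible locally closed set of bad points above $y$. Pass to a finite extension of its function field over which all geometric components of the generic fiber are defined, and spread out. After enlarging the finite ground field, we obtain a quasi-finite dominant morphism $T'\to T$, with $T'$ geometrically irreducible, such that all geometric components of the fiber over any point of $T'(\F_q)$ are defined over $\F_q$. Such a fiber is empty, or has at least two components, or has dimension greater than $e$. By Lang--Weil it has either no $\F_q$-points or at least $(2-o(1))q^e$ of them. The event in (\ref{deviation}) thus occurs for $\gg q^{\dim T}$ values of $c$, so $\dim T\le kg-N$.
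\end{proof}

Singularities are easier to control.

\begin{lem}
\label{smooth}
Let $k=rhs$ and $w'_i,w''_i\in F_d$ for $1\le i\le r$. Consider the morphism $\cG^d\times\cG^k\to\cG^r$ with coordinates $w'_i\,W(c^{(i)};x_1,\ldots,x_s)\,w''_i$. The set where its partial derivative with respect to $(x_1,\ldots,x_s)$ is not surjective has codimension at least $s-rg$.
\end{lem}

\begin{proof}
We fix a geometric point of $\cG^d$ and bound the codimension in $G^k$, where $G$ is the corresponding geometric fiber of $\cG$. Let $\fg$ be the Lie algebra of $G$. An invariant linear form on $\fg$ kills the root spaces. In a Chevalley basis, a root element sends $e_{-\alpha}$ to $e_{-\alpha}+h_\alpha-e_\alpha$, so the form kills the $h_\alpha$ too. As $G$ is simply connected, these vectors span $\fg$. Every non-zero linear form on $\fg$ therefore has a proper stabilizer.

The prefixes $u_{il}:=w'_ic^{(i)}_1x_1\cdots x_{l-1}c^{(i)}_l$, $1\le l\le hs$, can be used as coordinates on $G^k$. Trivializing tangent bundles by right translation, the derivative of the $i$th coordinate with respect to $x_j$ is
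$$D_{ij}=\sum_{l\equiv j\ (\mathrm{mod}\ s)}\Ad(u_{il})+A_{ij}+\Ad(u_{i,hs})B_{ij},$$
where $A_{ij}$ and $B_{ij}$ do not depend on $c$. Surjectivity fails if and only if $\sum_i\lambda_i\circ D_{ij}=0$ for all $j$ and some non-zero $\lambda\in(\fg^*)^r$. Fix $\lambda$, and fix $i$ with $\lambda_i\ne0$. For $j<s$, the variable $u_{ij}$ occurs only in $D_{ij}$. Once the remaining variables are given, each of $u_{i1},\ldots,u_{i,s-1}$ is therefore confined to a coset of the stabilizer of $\lambda_i$. This gives codimension at least $s-1$ for each $\lambda$, and $\lambda$ ranges over a projective space of dimension $rg-1$.
\end{proof}

\section{Schemes over the Integers}

Fix a closed embedding $\cG\subset\SL_m\subset\A^{m^2}_\Z$. In this section $\cY\subset\A^M_\Z$ is a product of copies of $\cG$ and $\A^1$. In the application $M$ grows with $d$, so we allow constant factors, but not exponents, to depend on $\cY$.

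The \emph{size} of a non-zero integer polynomial is its degree plus the logarithm of the sum of the absolute values of its coefficients. The size of a product is at most the sum of the sizes. The entries of a word of length $n$ in elements of $\SL_m$ have size $O(n)$. A polynomial over $\F_p$ has size at most $D$ if one of its lifts does.

The \emph{characteristic} of an irreducible closed set $V\subset\cY$ is that of its function field. Its \emph{degree} is computed over the corresponding prime field. For $D\ge2$, we say that $V$ has \emph{type $(\kappa,D)$} if it can be reached from $\cY$ in at most $\kappa$ steps, each of which consists of intersecting with the zero locus of a polynomial of size at most $D$ and choosing an irreducible component. The following lemma collects the standard facts about heights that we need.

\begin{lem}
\label{Bezout}
There is a constant $C$, depending only on $\cY$, such that every $V$ of type $(\kappa,D)$ has the following properties.
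\begin{enumerate}[\upshape(i)]
\item Its degree is at most $CD^\kappa$. If its characteristic is $p>0$, then $\log p\le CD^\kappa$.
\item Its intersection with the zero loci of $\kappa'$ polynomials of size at most $D$ has at most $CD^{\kappa+\kappa'}$ components, all of type $(\kappa+\kappa',D)$.
\item If a set of coordinates is minimal among those which are algebraically dependent on $V$ over the prime field, then the irreducible relation among them (taken primitive in characteristic $0$) has size at most $CD^\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta(V)$ be the sum of $\deg V_\Q$ and the Faltings height of the closure of $V$ in $\mathbb{P}^M_\Z$. The height is non-negative, and $\delta(V)=\deg V\cdot\log p$ in characteristic $p$, so $\delta(V)\ge\log2$ in all cases. By the arithmetic B\'ezout inequality for a hypersurface section \cite[\S3.2]{BGS}, if $f$ has size at most $D$, then the components $V'$ of $V\cap\{f=0\}$, including the vertical ones, satisfy $\sum\delta(V')\le D\,\delta(V)$. This gives (i) and (ii).

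In (iii), the relation defines the closure of a coordinate projection of $V$, so its degree is at most $\deg V$. In positive characteristic this suffices. In characteristic $0$, a coordinate projection increases height by at most $O_M(\deg V)$, and the height of a hypersurface differs from the logarithmic height of its primitive equation by at most a constant times its degree \cite[\S\S1.2, 2.2]{KPS}.
\end{proof}

We also use Kaltofen's effective Noether forms \cite[Theorem~7]{Kaltofen}. For a fixed number of variables, at least two, and each $t\ge2$, there are integer polynomials $\Phi$ of size $t^{O(1)}$ in the coefficients of a polynomial $Q$ of degree at most $t$, with the following property. Over any field, $Q$ is absolutely irreducible of degree $t$ if and only if $\Phi(Q)\ne0$ for some $\Phi$.

For the rest of the section, $\cX\subset\cY\times\A^\mu$ is defined by at most $\kappa$ polynomials of size at most $D$. We assume that all components of the geometric fibers of $\cX\to\cY$ have dimension at least $e$.

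\begin{lem}
\label{Noether}
Let $T\subset\cY$ have type $(\kappa,D)$, and suppose that its generic point is good. Then there is a polynomial of size at most $CD^E$ which does not vanish identically on $T$ but vanishes at every bad point of $T$. Here $E$ depends only on $\kappa$ and $\mu$, and $C$ only on $\kappa$, $\mu$, and $\cY$.
\end{lem}

\begin{proof}
Call a quantity \emph{moderate} if it has a bound $CD^E$ of this kind.

We first replace $\cY$ and $T$ by their products with $\A^{(e+1)\mu}$. We use the new variables as the coefficients of $e+1$ linear forms $v_1,\ldots,v_e,\theta$ on $\A^\mu$, and we adjoin these forms as further coordinates on the fibers. A polynomial which works in the new situation yields one for the old, by taking a suitable coefficient with respect to the new variables. Since the forms are generic, $v=(v_1,\ldots,v_e)$ is a finite map from the generic fiber of $\cX_T\to T$ onto $\A^e$, and $\theta$ separates the points of the geometric generic fiber of $v$.

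Let $p\ge0$ be the characteristic of $T$, and $F$ its function field. Choose a separating transcendence basis $a$ of $F$ over the prime field among the coordinates, and put $R:=(\Z/p\Z)[a]$. The degree $[F:\Frac R]$ is moderate. In each of the steps below we invert a non-zero element of $R$ of moderate size. At the end all remaining points of $T$ will be good, so the product of these elements will be the required polynomial.

\emph{Step 1.} Exactly one component $X$ of $\cX_T$ dominates $T$. On any other component, either the characteristic differs from $p$ or the coordinates $a$ are algebraically dependent. By Lemma~\ref{Bezout}, a non-zero element of $R$ of moderate size vanishes on it, and the number of components is moderate. Inverting the product of these elements, we may assume that $\cX_T=X$ as sets.

\emph{Step 2.} Consider the set of pairs of points of $\cX_T$ with the same image in $T$ and the same values of $v$ and $\theta$. By the choice of $\theta$, a component of this set which is not contained in the diagonal does not dominate $T\times\A^e$. As in Step~1, a non-zero element of $R[v]$ of moderate size vanishes on all such components. We invert one of its non-zero coefficients. Then on every remaining geometric fiber, $(v,\theta)$ is injective above a dense open subset of $\A^e$.

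\emph{Step 3.} Each coordinate of $T$ outside $a$ satisfies an irreducible separable equation over $R$, of moderate size. We invert the leading coefficients and the discriminants of these equations. Then $T$ becomes a component of a finite \'etale cover of the localized base, so its coordinate ring $S$ is normal.

Each fiber coordinate on $X$ is integral over $(\Frac R)[v]$. Its irreducible equation over $R[v]$, which has moderate size, therefore has leading coefficient in $R$. We invert these coefficients too. Now $X\to T\times\A^e$ is finite and surjective. Thus every geometric fiber is non-empty, and each of its components has dimension $e$ and is mapped finitely onto $\A^e$ by $v$.

\emph{Step 4.} Let $P\in R[v,\Theta]$ be the equation of $\theta$ from Step~3, and let $\ell\in R$ be its leading coefficient. As $S$ is normal, the minimal polynomial of $\theta$ over $F(v)$ lies in $S[v,\Theta]$. Its zero set over $\bar F$ is the image of the geometric generic fiber, so it is irreducible. The minimal polynomial is therefore $Q^\epsilon$, where $Q$ is absolutely irreducible and monic in $\Theta$, and $\epsilon\le\deg P$ is $1$ or a power of $p$. The coefficients of $Q$ lie in $S^{1/\epsilon}$, and
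\begin{equation}
\label{factor}
P=(\ell Q)\,Q'
\end{equation}
with $Q'\in S^{1/\epsilon}[v,\Theta]$ monic in $\Theta$. Choose a Noether form with $\Phi(\ell Q)\ne0$, taking $\Phi=1$ if $Q$ is linear. Let $\beta$ be the norm of $\Phi(\ell Q)^\epsilon$ from $F$ to $\Frac R$.

We claim that $\beta$ lies in $R$ and has moderate size. For any non-archimedean absolute value on $\bar F$, Gauss's lemma and (\ref{factor}) show that no coefficient of $\ell Q$ exceeds the largest coefficient of $P$. Using the absolute values which are at most $1$ on $R$, we see that the coefficients of $\ell Q$ are integral over $R$, so $\beta\in R$. Using those which extend $\exp(\deg)$, we see that $\deg\beta$ is moderate. If $p>0$, this proves the claim, since $\log p$ is moderate.

If $p=0$, specialize $a$ to a point of the complex unit torus at which the elements already inverted do not vanish. Then $\beta(a)$ is the product of the values of $\Phi(\ell Q)$ at the $[F:\Frac R]$ points of $T(\C)$ above $a$. Mahler measure is multiplicative, and it is at least $1$ for $Q'$. By (\ref{factor}), the coefficients of $\ell Q$ at these points are bounded by the exponential of a moderate quantity, and hence so is $|\beta(a)|$. This bound holds on a dense subset of the torus, so it applies to the coefficients of $\beta$. The claim follows, and we invert $\beta$.

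At any remaining geometric point $t$ of $T$, the polynomial $Q$ specializes to an irreducible polynomial $Q_t$. By Step~3, $(v,\theta)$ maps every component of the fiber over $t$ onto the hypersurface $Q_t=0$. Two distinct components are disjoint above a general point of $\A^e$, so by Step~2 there is only one. Thus $t$ is good.
\end{proof}

\begin{prop}
\label{list}
Suppose that all bad points of $\cY$ have codimension at least $N$. Then they are contained in the union of at most $CD^E$ irreducible closed sets of type $(N,CD^E)$, each of codimension at least $N$. Here $E$ depends only on $\kappa$, $\mu$, and $N$, and $C$ only on these and $\cY$.
\end{prop}

\begin{proof}
Let $\cT_0:=\{\cY\}$. For each $T\in\cT_i$ with good generic point, intersect $T$ with the hypersurface given by Lemma~\ref{Noether}. Let $\cT_{i+1}$ be the set of all components so obtained. Members of $\cT_i$ have codimension at least $i$. We take the members of $\cT_N$, together with those members of $\cT_0,\ldots,\cT_{N-1}$ whose generic point is bad. The bounds follow from $N$ applications of Lemmas \ref{Bezout} and~\ref{Noether}.
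\end{proof}

\section{Random walks}

We use the following theorem of Becker and Breuillard \cite[Theorem~1.3]{BB}. Let $G\subset\mathrm{GL}_m$ be a connected semisimple group over a local field of any characteristic. Let $\sX_1,\ldots,\sX_L$ be independent random points of $G$, none of which lies with probability greater than $1/2$ in any one coset of a proper algebraic subgroup. Then for every proper closed subvariety $V\subset G$,
\begin{equation}
\label{anti}
\Pr[\sX_1\cdots\sX_L\in V]\le(1+\dim V)^{1/2}\deg V\cdot\exp(-\eta L),
\end{equation}
where $\eta>0$ depends only on $m$. Every finitely generated field embeds in a local field, so for finitely supported $\sX_i$ this holds over any field.

A \emph{run with $L$ free letters} is a random word $\gamma=a_1b_1\cdots a_Lb_L$ of the following kind. The $a_i$ are fixed passive letters. The $b_i$ are independent, and each is uniform on a set consisting of all but at most two of the $2(d-s)$ passive letters.

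Let $Y$ be a power of $\cG$ in which $d-s$ of the factors are labeled by $x_{s+1},\ldots,x_d$, so that a run defines a random morphism $Y\to\cG$. Fix a positive integer $b$, and assume that $d-s\ge2b+3$.

\begin{lem}
\label{witness}
Let $y\in Y$ have codimension less than $b$, let $K$ be an algebraic closure of its residue field, and let $V$ be a proper closed subset of $\cG_K$. If $\gamma$ is a run with $L$ free letters, then $\Pr[\gamma(y)\in V]=O(\deg V\cdot\exp(-\eta L))$.
\end{lem}

\begin{proof}
Let $y_{s+1},\ldots,y_d\in\cG(K)$ be the labeled coordinates of $y$. Counting transcendence degrees, fewer than $b$ of them fail to be generic over the field generated by their predecessors. The others are jointly generic over the prime field.

A generic pair generates a Zariski-dense subgroup. Indeed, its first member generates a dense subgroup of a maximal torus, only finitely many proper closed subgroups contain this torus, and the second member lies in none of them. If $u_1,u_2,u_3$ are jointly generic, then $(u_1^{-1}u_2,u_1^{-1}u_3)$ is a generic pair, so no coset of a proper algebraic subgroup contains all three. Such a coset therefore contains the values of at most $4+2(b-1)$ passive letters. This is at most half of $2(d-s)-2$, so (\ref{anti}) applies to the variables $\sX_i:=(a_ib_i)(y)$.
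\end{proof}

\begin{lem}
\label{jump}
Let $G=\cG_K$, with $K$ algebraically closed, and let $V\subset G\times G^j$ be closed, of codimension $\phi$ and degree at most $D$. There is a proper closed subset of $G$, of degree $O_{\cG,j}(D)$, outside of which the fibers of $V\to G$ are empty or have codimension at least $\phi$ in $G^j$.
\end{lem}

\begin{proof}
Let $t:=\max(jg-\phi+1,0)$, so that $\dim V<g+t$. For any $t$ coordinates on $G^j$, the closure of the image of $V$ in $G\times\A^t$ is a proper subset of degree at most $D$. It is defined by polynomials of degree at most $D$ \cite[Proposition~3]{Heintz}. Regarded as a polynomial on $\A^t$, one of these has a coefficient which does not vanish identically on $G$. Take the product of such coefficients over all choices of the $t$ coordinates. Where it is non-zero, the fiber has dimension less than $t$, and it is empty if $t=0$.
\end{proof}

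The next argument cuts down components one at a time and counts them by B\'ezout's theorem. In this it resembles the argument of \cite{KL}.

\begin{prop}
\label{restore}
Let $Z\subset Y\times\cG^k$ be a union of at most $D$ irreducible closed sets of type $(\kappa,D)$, each of codimension at least $(g+1)b$. Let $\gamma_1,\ldots,\gamma_k$ be independent runs with $L\le D$ free letters. Outside an event of probability at most $CD^E\exp(-\eta L)$, the closed set
$$\{y\in Y\mid(y,\gamma_1(y),\ldots,\gamma_k(y))\in Z\}$$
has codimension at least $b$. Here $E$ depends only on $\cG$, $\kappa$, and $k$, and $C$ only on these and $Y$.
\end{prop}

\begin{proof}
Let $Y_i\cong Y\times\cG^{k-i}$ be the subscheme of $Y\times\cG^k$ on which $c_j=\gamma_j(y)$ for $j\le i$. It is defined by $im^2$ polynomials of size $O(D)$. By Lemma~\ref{Bezout}, the number of components of $Z\cap Y_i$ and their degrees have bounds of the form $CD^E$.

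For an irreducible closed set $V\subset Y_i$, let $\alpha(V)$ be the codimension of the image in $Y$ of its generic point, and put
$$\omega_i(V):=\codim_{Y_i}V+g\,\alpha(V).$$
We show by induction that, outside an event of the stated probability, all components $V$ of $Z\cap Y_i$ satisfy $\omega_i(V)\ge(g+1)b$. For $i=0$ this holds by hypothesis. For $i=k$ it is the proposition, since $\omega_k=(g+1)\alpha$.

Suppose that $\gamma_1,\ldots,\gamma_i$ have been chosen and that the claim holds for $i$. Let $V$ be a component of $Z\cap Y_i$, and let $V'$ denote any component of $V\cap Y_{i+1}$. If $\alpha(V)\ge b$, then $\omega_{i+1}(V')\ge(g+1)\alpha(V')\ge(g+1)b$.

If $\alpha(V)<b$, let $y\in Y$ be the image of the generic point of $V$. The geometric fiber of $V$ over $y$ has degree at most $\deg V$ and codimension $\phi=\codim_{Y_i}V-\alpha(V)$ in $G\times G^{k-i-1}$. Lemma~\ref{jump} attaches to it a proper closed subset of $G$, which does not depend on $\gamma_{i+1}$. By Lemma~\ref{witness}, $\gamma_{i+1}(y)$ lies in this subset with probability $O(\deg V\cdot\exp(-\eta L))$. Suppose that it does not. There are two cases.
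\begin{itemize}
\item If $\alpha(V')=\alpha(V)$, then the generic point of $V'$ lies over $y$. Hence $\codim_{Y_{i+1}}V'\ge\alpha(V)+\phi=\codim_{Y_i}V$.
\item If $\alpha(V')\ge\alpha(V)+1$, we use only the inclusion $V'\subset V$, which gives $\codim_{Y_{i+1}}V'\ge\codim_{Y_i}V-g$.
\end{itemize}
In both cases $\omega_{i+1}(V')\ge\omega_i(V)$. Summing the probabilities of failure over $V$ and $i$ finishes the proof.
\end{proof}

It remains to find runs inside a random word.

\begin{lem}
\label{window}
Fix $s$, $h$, and $\lambda>0$, and let $d$ be sufficiently large in terms of these. Let $u$ be a uniformly random reduced word of length $n$ in $F_d$, and put $L:=\lceil\lambda\log n\rceil$. Apart from an event of probability $O(1/n)$, the sample space can be partitioned into events on each of which
$$u=u'\,W(\gamma_1,\ldots,\gamma_{hs};x_1,\ldots,x_s)\,u'',$$
where $u'$ and $u''$ are fixed and the $\gamma_j$ are, conditionally, independent runs with $L$ free letters.
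\end{lem}

\begin{proof}
Mark off $\lfloor n/(hs(2L+1))\rfloor$ disjoint windows of $hs(2L+1)$ consecutive positions. Call a window \emph{suitable} if it reads $\gamma_1x_1\cdots\gamma_{hs}x_s$, where each $\gamma_j$ consists of $2L$ passive letters. Given the letters before it, a window is suitable with probability at least
$$(2d)^{-hs}\Bigl(1-\frac{s+1}{d}\Bigr)^{2Lhs}.$$
If $d$ is large enough, this exceeds $n^{-1/2}$ for all large $n$. The probability that no window is suitable is then $O(\exp(-n^{1/3}))$.

Reveal the positions and values of all active letters of $u$. This determines the first suitable window. Then reveal all other letters, except those in the even-numbered positions of the words $\gamma_j$ in this window. No two hidden letters are adjacent. They are therefore conditionally independent, and each is uniform on the passive letters other than the inverses of its two neighbors.
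\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}
Put
$$b:=2rg+2,\qquad N:=(g+1)b,\qquad s:=N+rg.$$
Choose $h$ by Lemma~\ref{mixing}, and let $k:=rhs$. These numbers depend only on $\cG$ and $r$. We will choose $\lambda$ in terms of $\cG$ and $r$, and then take $d_0\ge s+2b+3$ large enough for Lemma~\ref{window}. Applying that lemma to each relator, we may condition on an event on which
$$w_i=w'_i\,W(\gamma^{(i)};x_1,\ldots,x_s)\,w''_i\qquad(1\le i\le r).$$
Here $w'_i$ and $w''_i$ are fixed words of length at most $n$, and the $k$ entries of $\gamma=(\gamma^{(1)},\ldots,\gamma^{(r)})$ are independent runs with $L=\lceil\lambda\log n\rceil$ free letters. We write points of $\cG^d$ as $(x,y)$, with $x\in\cG^s$ and $y\in\cG^{d-s}$.

We apply Proposition~\ref{restore} twice. First take $Y=\cG^{d-s}\times\cG^r$, with points $(y,z)$. Consider the family over $\cY=Y\times\cG^k$ whose fiber over $(y,z,c)$ is
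$$\{x\in\cG^s\mid w'_i(x,y)\,W(c^{(i)};x)\,w''_i(x,y)=z_i\text{ for }1\le i\le r\}.$$
It is defined in $\cY\times\A^{sm^2}$ by polynomials of size $O(n)$, whose number depends only on $\cG$ and $r$. By Proposition~\ref{codim}, the hypotheses of Proposition~\ref{list} hold. The union $Z$ of the resulting list contains all bad points and does not depend on $\gamma$. Substituting $c=\gamma(y)$ and using Proposition~\ref{restore}, we obtain the following statement outside an exceptional event.
\begin{enumerate}
\item[(a)] There is a closed set $B\subset\cG^{d-s}\times\cG^r$ of codimension at least $b$ such that, for $(y,z)\notin B$, the set $\{x\mid w(x,y)=z\}$ is geometrically irreducible of dimension $(s-r)g$.
\end{enumerate}

Next take $Y=\cG^d$, and let $Z$ be the set in Lemma~\ref{smooth}. It has codimension at least $s-rg=N$. It is defined by the $rg\times rg$ minors of an $rm^2\times sg$ matrix whose entries have size $O(n)$, so Lemma~\ref{Bezout} controls its components. Since $\gamma$ involves no active letters, substituting $c=\gamma(y)$ commutes with differentiation in $x$. Outside a second exceptional event, Proposition~\ref{restore} gives:
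\begin{enumerate}
\item[(b)] The morphism $w$ is smooth outside a closed subset of $\cG^d$ of codimension at least $b$.
\end{enumerate}

The two exceptional events have total probability at most $Cn^E\exp(-\eta L)$. The constant $C$ depends on $d$, but $E$ depends only on $\cG$ and $r$. We may therefore take $\lambda:=(E+1)/\eta$, and then (a) and (b) hold with probability $1-O(1/n)$. We now assume that they hold.

Let $K$ be an algebraically closed field, $G=\cG_K$, and $z\in\cG(K)^r$. As the scheme $\cG^r$ has dimension $rg+1$, the fiber $B_z\subset G^{d-s}$ has codimension at least $b-rg-1>rg$. Any component $X$ of $w^{-1}(z)$ has codimension at most $rg$ in $G^d$. Its image in $G^{d-s}$ then has codimension at most $rg$, so it is not contained in $B_z$. By (a), the general fiber of $X$ over its image has dimension at most $(s-r)g$. Since
$$\dim X\ge(d-r)g=(d-s)g+(s-r)g,$$
it follows that $X$ dominates $G^{d-s}$ and has dimension exactly $(d-r)g$. Again by (a), the generic fiber of $w^{-1}(z)\to G^{d-s}$ is non-empty and irreducible. So there is exactly one component $X$.

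The source and target of $w$ are regular, and all its fibers have dimension $(d-r)g$. Hence $w$ is flat, and its fibers are local complete intersections. By (b), the singular locus of each geometric fiber has codimension at least $b-rg-1=rg+1\ge4$ in that fiber. The fibers are therefore normal by Serre's criterion, and locally factorial by Grothendieck's theorem \cite[XI, 3.14]{SGA}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (ii) follows from the Lang--Weil estimate, which is uniform over the fibers of a morphism of schemes of finite type over $\Z$. In (i), irreducibility and normality pass from $\Hom(\Gamma,\cG_K)$ to its quotient. We have seen that $\Hom(\Gamma,\cG_K)$ dominates $\cG_K^{d-s}$, so the generic representation has Zariski-dense image. Its orbit is thus closed and of dimension $g$, which gives the dimension of the quotient.
\end{proof}

At the cost of increasing $d_0$, the bound $O(1/n)$ can be replaced by any fixed negative power of $n$. The same proof works for words with independent letters. The theorem also holds for cyclically reduced words, since these make up at least half of the reduced words.

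Simple connectivity cannot be dropped. For $r=1$ and $n$ even, all exponent sums of $w$ are even with probability bounded away from $0$. For such a word satisfying the theorem, the fibers over $1$ and $-1$ in $\SL_2(\C)$ give two components of $\Hom(\Gamma,\PGL_2(\C))$.

\section{Questions}

\begin{question}
Does $\Hom(\Gamma,\cG)$ have irreducible geometric fibers over all primes, with probability tending to $1$, whenever $d\ge r+2$?
\end{question}

For small $d$, the passive subwords of a random word are too short to escape from the list of Proposition~\ref{list}. A solution along the present lines would need information about the bad locus beyond its degree.

\begin{question}
Can $d_0$ be chosen independently of $\cG$? Is the probability of failure in Theorem~\ref{main} exponentially small?
\end{question}

Since there is now a single generic representation in each characteristic, it is natural to ask about its kernel.

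\begin{question}
For $d\ge d_0$, is the generic representation of a random group $\Gamma$ in $\SL_2$ faithful?
\end{question}

\end{document}
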